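\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Rational sextics in the real plane}
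\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real part of a generic rational sextic in $\rp^2$ splits a binary vector space into two orthogonal summands. We determine which splittings occur, and use them to classify these curves up to rigid isotopy and the exchange of isolated points with empty loops. For curves without empty loops this gives a classification of complex schemes. There are $2026$ of them.
\end{abstract}

\section{Introduction}

\subsection{Real sextics and Hilbert's 16th problem}

Hilbert's 16th problem asks how the real part $\R C$ of a curve $C$ of given degree can lie in $\rp^2$. One may ask this up to isotopy, or up to the finer relation of \emph{rigid isotopy}, that is, equisingular deformation through real curves of the same degree. Nonsingular sextics were classified up to isotopy by Gudkov \cite{Gu}, and up to rigid isotopy by Nikulin \cite{N1}, who used periods of K3 surfaces. Itenberg \cite{It} treated sextics with one node. He found that a real node causes a new difficulty: homological data no longer determine the rigid isotopy class.

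\subsection{Generic rational curves}

By a \emph{nodal rational sextic} we mean a curve of degree $6$ that is the birational image of a real map $\cp^1\to\cp^2$ and has ten nodes. A node is \emph{hyperbolic} if its branches are real, \emph{elliptic} if it is an isolated real point, and \emph{imaginary} if it is not real. We write $c$ for the number of imaginary nodes and $n=10-c$ for the number of real ones.

An imaginary node is \emph{crossing} if its branches come from different halves of $\cp^1\setminus\rp^1$. Let $\sigma$ be the number of crossing nodes. Each half orients the immersed circle, and orients $\rp^2$ locally at the elliptic nodes. The isotopy type of $\R C$ with these orientations, up to their simultaneous reversal, is the \emph{complex scheme} of $C$. It determines $\sigma$ by Rokhlin's formula; see \cite[Sections 3.1 and 5]{IMR}. The same definitions apply in any degree.

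\begin{problem}
Classify nodal rational curves of a given degree in $\rp^2$.
\end{problem}

For quartics see \cite{DM}. Itenberg, Mikhalkin and Rau \cite{IMR} found the $121$ isotopy types of nodal rational quintics, as well as their complex schemes. Jaramillo Puentes \cite{JP} obtained the rigid isotopy classification in that degree.

The closest work in degree $6$ is Josi's. In \cite{J1} he classified irreducible nodal sextics without real nodes; Degtyarev and Itenberg \cite{DI} extended his reduction to homological data to all simple sextics with smooth real part. In his thesis \cite{J2}, Josi described the rigid isotopy classes of dividing nodal sextics by means of periods, and classified the rational ones that can be perturbed to maximal or next-to-maximal sextics. Here we make no assumption on the perturbations or on the reality of the nodes.

\begin{definition}
A \emph{curl} is an arc of $\R C$ from a hyperbolic node to itself that contains no other node and bounds an open disc disjoint from $\R C$. A curve without curls is \emph{curl-free}. A \emph{cusp perestroika} is a passage through a rational curve with one real ordinary cusp, in which a curl is exchanged with an elliptic node.
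\end{definition}

\subsection{Classification of generic rational curves of degree $6$}

Let $V=\Z_2^{n+1}$, with orthonormal basis $e_0,e_1,\dots,e_n$, and put
\[
q\Bigl(\sum x_ie_i\Bigr)=x_1+\dots+x_n-x_0\in\Z_4,\qquad x_i\in\{0,1\}.
\]
A \emph{code} is an orthogonal decomposition $V=V_+\oplus V_-$, considered up to exchanging the summands and permuting $e_1,\dots,e_n$. It is \emph{trivial} if one summand is zero. A summand $U$ is \emph{even} if $x\cdot x=0$ for all $x\in U$, and \emph{odd} otherwise. Its \emph{Brown invariant} $\beta(U)\in\Z_8$ is defined by
\[
\sum_{x\in U}i^{\,q(x)}=2^{\dim U/2}\exp\bigl(\pi i\beta(U)/4\bigr).
\]

The code of a curve is read from its picture. Number the real nodes, and colour the regions of $\rp^2\setminus\R C$ by the sign of an equation of $C$. Fix a colour. Consider the loops that run in regions of this colour and may pass through a hyperbolic node from a quadrant to the opposite one. To such a loop assign the sum of the vectors $e_i$ over these passages, plus $e_0$ if the loop is non-contractible. Take the span of these sums and of the vectors $e_i$ of the elliptic nodes surrounded by this colour. The two colours give two subspaces, which form a code by Lemma \ref{lem:code}. The code and the number $\sigma$ are called the \emph{invariants} of $C$.

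\begin{definition}
A code and an even number $0\le\sigma\le c$ form an \emph{admissible pair} if the following conditions hold for both summands:
\begin{align}
&\beta(V_\pm)+\dim V_\pm\equiv 2+c-\sigma \pmod 4,\quad\text{and modulo $8$ if $c=0$};\label{A1}\\
&\text{if $V_\pm$ is even, then }\dim V_\pm=2-c+\sigma.\label{A2}
\end{align}
\end{definition}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The invariants of nodal rational sextics in $\rp^2$ are exactly the admissible pairs.
\item Two such sextics are connected by rigid isotopies and cusp perestroikas if and only if they have the same invariants.
\item Every such sextic can be made curl-free by rigid isotopies and cusp perestroikas that contract curls. Two curl-free sextics with the same invariants have the same complex scheme. If their code is non-trivial, they are rigidly isotopic.
\item For a non-trivial code, the rigid isotopy classes of all sextics with given invariants, with or without curls, correspond bijectively to the orbits of cells of the hyperplane arrangement described in Section \ref{sec:cells}.
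\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
Curl-free nodal rational sextics have exactly $2026$ complex schemes, one for each admissible pair. They are distributed as in Table \ref{tab:count}. For $c=0$ and $c=2$ the isotopy type determines the complex scheme, so there are exactly $1351$ and $522$ curl-free isotopy types, respectively.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{@{}rrrrrrrr@{}}
\toprule
$c$ & $r=0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $\sum$\\
\midrule
0 & 0 & 5 & 52 & 169 & 429 & 696 & 1351\\
2 & 1 & 8 & 57 & 163 & 293 & & 522\\
4 & 1 & 9 & 38 & 68 & & & 116\\
6 & 1 & 8 & 20 & & & & 29\\
8 & 1 & 6 & & & & & 7\\
10 & 1 & & & & & & 1\\
\bottomrule
\end{tabular}
\caption{Numbers of admissible pairs, where $r=\min(\dim V_+,\dim V_-)$}
\label{tab:count}
\end{table}

\begin{example}
Consider an oval with $k$ elliptic nodes inside and $10-k$ outside. One summand is $\la e_1,\dots,e_k\ra$, and it has $\beta+\dim=2k$. Thus $k=1,5,9$, in agreement with the maximal sextics of Harnack, Gudkov and Hilbert.
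\end{example}

\begin{remark}
The necessity of the conditions is close to classical results. Condition \eqref{A1} is a congruence of Arnold and Gudkov--Rokhlin type, cf.\ Kharlamov and Viro \cite{KV}, and \eqref{A2} can be derived from Rokhlin's formula. The new assertions are their sufficiency and parts (b)--(d).

The classification is not an atlas of pictures like the one in \cite{IMR}. For curves with curls we do not count the classes in (d), or decide which of them are isotopic. For the five trivial codes we do not determine the rigid isotopy classes.
\end{remark}

Sections \ref{sec:codes} and \ref{sec:periods} contain the tools. The restrictions in Theorem \ref{main} are proved in Section \ref{sec:restr}, and the curves and deformations are constructed in Section \ref{sec:constr}. Admissible pairs are counted in Section \ref{sec:enum}.

\section{Immersed circles and their codes}\label{sec:codes}

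\subsection{Quadratic spaces}

We use the following facts on nondegenerate $\Z_2$-spaces $U$ with a form $q:U\to\Z_4$ such that $q(x+y)=q(x)+q(y)+2x\cdot y$; see \cite{Br,KV}. The invariant $\beta$ is additive. Dimension, parity and $\beta$ determine $(U,q)$ up to isometry. If $w$ is the characteristic vector, defined by $w\cdot x=x\cdot x$, then $\beta(U)\equiv q(w)\pmod4$. An odd space has an orthogonal basis, and $w$ is its sum. If $q=1$ on exactly $k$ vectors of this basis, then $\beta(U)+\dim U\equiv 2k\pmod 8$. For a unimodular lattice $M$, the Brown invariant of $(M/2M,\ t^2\bmod4)$ is the signature of $M$ modulo $8$.

\subsection{Blowing up the nodes}

Let $C=\{f=0\}$ be a nodal rational sextic. Let $Y$ be the blow-up of the plane at its nodes, and let $\widetilde C\subset Y$ be the proper transform. We identify $H_1(\R Y;\Z_2)$ with $V$, taking $e_0$ to be the class of a line and $e_1,\dots,e_n$ to be the exceptional circles. The sign of $f$ changes only along the circle $\R\widetilde C$. This circle therefore cuts $\R Y$ into two connected surfaces $Y_+$ and $Y_-$.

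\begin{lemma}\label{lem:code}
The subspaces assigned to the two colours are $H_1(Y_\pm;\Z_2)$, and they form a code.
\end{lemma}

\begin{proof}
A separating circle splits the first homology of a closed surface into an orthogonal direct sum. The homology of $Y_\pm$ is generated by the lifts of the loops in the definition, together with the exceptional circles of the elliptic nodes. The coordinates of a lifted loop are its intersection numbers with $e_0,\dots,e_n$, and these are as prescribed.
\end{proof}

For curves in the sphere, this decomposition goes back to the work of Rosenstiehl and Read related to Gauss words; see \cite{RR,STZ}.

\section{Periods of rational sextics}\label{sec:periods}

The material of this section is essentially standard, cf.\ \cite{MS,DK,J1}. We need a version that allows cusps. A \emph{Coble sextic} is an irreducible sextic with ten distinct singular points. Each of them is a node or an ordinary cusp.

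\subsection{Complex curves}

For a Coble sextic define $Y$ and $\widetilde C$ as above. Let $p:X\to Y$ be the double covering branched along $\widetilde C$, with deck transformation $\tau$. Then $X$ is a K3 surface. We use the following consequence of Nikulin's description of fixed loci \cite[\S4]{N2}.

\begin{theorem}[Nikulin]\label{thm:nik}
Suppose that the fixed locus of a non-symplectic involution of a K3 surface is a non-empty connected curve. Then the quotient is a rational surface, and its second cohomology pulls back onto the whole invariant lattice.
\end{theorem}

Let $P=\operatorname{Pic}Y$, with its usual basis $e_0,\dots,e_{10}$. Put $F=P/2P$ and $q(x)=-x^2\bmod4$. The $\tau$-invariant part of $L=H^2(X;\Z)$ is $P$ with its form doubled. Its orthogonal complement has rank $11$ and discriminant group $\Z_2^{11}$. So this complement is obtained by doubling the form of a unimodular lattice $M$ of signature $(2,9)$. The gluing is given by a map $\pi:M\to F$ that identifies $(M/2M,\ t^2\bmod 4)$ with $(F,q)$:
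\[
L=\bigl\{\tfrac12(x+t)\ :\ x\in P,\ t\in M,\ \pi t=x\bmod2\bigr\}.
\]
A dot denotes the product in $P$ or $M$. The intersection form of $L$, which is twice as large, is denoted by $\circ$. Conversely, for any such pair $(M,\pi)$ this formula defines an even unimodular lattice of signature $(3,19)$.

Call $t\in M$ \emph{forbidden} if $t^2=-1$, or if $t^2=-2$ and $\pi t=e_i+e_j$ with $1\le i<j$. Call $v\in M$ \emph{cuspidal} if $v^2=-3$ and $\pi v=e_i$ with $i\ge1$. Put $\ell=8e_0-e_1-\dots-e_{10}$.

\begin{proposition}\label{prop:periods}
A vector $\omega\in M\otimes\C$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ is the period of a Coble sextic if and only if it is orthogonal to no forbidden vector. In this case $\ell$ is ample. The $i$-th singular point is a cusp if and only if $\omega$ is orthogonal to a cuspidal vector $v$ with $\pi v=e_i$.
\end{proposition}

\begin{proof}
A root $\frac12(x+t)\in L$ orthogonal to $\omega$ satisfies $x^2+t^2=-4$, and either $t=0$ or $t^2<0$. Suppose that no forbidden vector is orthogonal to $\omega$. Then the roots orthogonal to $\omega$ and $e_0$ are $\pm e_i$ and $\frac12(v\pm e_i)$, where $v\perp\omega$ is cuspidal and $\pi v=e_i$.

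Let $v\ne\pm v'$ be two cuspidal vectors orthogonal to $\omega$. Then $|v\cdot v'|\le2$. If $\pi v=\pi v'$, the product is odd and one of $\frac12(v\pm v')$ is forbidden. Otherwise the product is even, and it must vanish, or else one of $v\pm v'$ is forbidden. Hence the roots above form ten orthogonal systems $A_1$ or $A_2$, each containing one $e_i$.

None of these roots is orthogonal to $\ell$. For a root with $x=de_0-\sum m_ie_i$ and $d>0$ we have $\sum m_i^2\le d^2+4$, so $x\cdot\ell=8d-\sum m_i>0$. By surjectivity of the period map, there is a marked K3 surface with period $\omega$ on which $\ell$ is ample and $e_0$ is nef. On it, $e_i$ is the sum of the simple roots of its system.

No root in these systems is congruent to $e_0$ modulo $2L$. Indeed, $P$ is primitive in $L$, and a root of $A_2$ has odd product with another root of $A_2$. So there is no algebraic class $u$ with $u\circ u=0$ and $u\circ e_0=1$, since $e_0-2u$ would be such a root. By \cite{SD}, the system $|e_0|$ defines a double plane branched along a sextic with ten points of type $A_1$ or $A_2$. This sextic is irreducible. Indeed, the proper transform of any component lies in $2P$, by primitivity of $P$, so it cannot have multiplicity one at a node.

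Conversely, for a Coble sextic all roots orthogonal to $\omega$ and $e_0$ lie in the ten exceptional systems. A forbidden vector $t\perp\omega$ would give a further root, namely $t$ or $\frac12(t+e_i+e_j)$.
\end{proof}

\subsection{Real curves}

Let a Coble sextic have a real equation $f$. For now we allow $\R\widetilde C$ to be empty. Complex conjugation has two lifts $\theta$ and $\tau\theta$ to $X$. Their fixed sets $X_+$ and $X_-$ lie over $Y_+$ and $Y_-$. The involution $\theta$ acts on $P$ as $-\iota$, where $\iota$ exchanges conjugate singular points. On $M$ it satisfies $\pi\theta=\iota\pi$. Let $M_\pm\subset M$ be its eigenlattices. Choose a holomorphic $2$-form $\Omega$ with $\theta^*\Omega=\bar\Omega$. Its class is $\omega_++i\omega_-$ with $\omega_\pm\in M_\pm\otimes\R$. Replacing $f$ by $-f$ exchanges the signs $+$ and $-$, so any statement about one sign also holds for the other.

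A \emph{real type} is a triple $(M,\pi,\theta)$ in which $\theta$ is an isometric involution covering a permutation $\iota$ of $e_1,\dots,e_{10}$, and each of $M_\pm$ has one positive square. An isomorphism of real types is an isometry that commutes with the involutions and covers a permutation of $e_1,\dots,e_{10}$.

Let $\cD$ be the set of pairs $(\omega_+,\omega_-)$ with $\omega_\pm^2>0$ such that no forbidden vector is orthogonal to both. Let $\cD^\circ\subset\cD$ be the subset where the same holds for cuspidal vectors. A pair defines a period once its members are rescaled to have equal squares.

Marked K3 surfaces on which a given class is ample have their period space as a fine moduli space \cite{Mo}. By the Torelli theorem, $(-\iota)\oplus\theta$ is induced by a real structure on the family over $\cD$; see \cite[Section 1.2]{J1}. So Proposition \ref{prop:periods} gives the usual dictionary. Every point of $\cD$ is the period of a real Coble sextic, unique up to the connected group $PGL_3(\R)$. The period varies continuously with the curve, and paths in $\cD$ lift to paths of curves. In particular, rigid isotopy classes of real nodal Coble sextics, with the sign of $f$ chosen, correspond to isomorphism classes of real types with a chosen component of $\cD^\circ$.

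A vector outside $M_+\cup M_-$ imposes two conditions on $(\omega_+,\omega_-)$ and does not affect connectedness. Thus all walls come from vectors of $M_\pm$.

\begin{lemma}\label{lem:trans}
The automorphism group of a real type acts transitively on the components of $\cD$.
\end{lemma}

\begin{proof}
The automorphisms $\pm1,\pm\theta$ change the signs of $\omega_+$ and $\omega_-$ independently. The reflection in a forbidden vector of $M_\pm$ commutes with $\theta$, and acts on $F$ as the identity or as a transposition. It is therefore an automorphism, and it exchanges the components adjacent along its mirror.
\end{proof}

\section{Restrictions}\label{sec:restr}

\subsection{The code in terms of the real type}

Number the real singular points first, so that $V\subset F$. Put $m=c/2$. Let $\nu_j\in F$, $1\le j\le m$, be the sum of the two basis vectors of the $j$-th conjugate pair, and let $N$ be the span of the $\nu_j$. Then
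\[
\operatorname{im}(1+\iota)=N,\qquad \ker(1+\iota)=N^\perp=V\oplus N .
\]

\begin{lemma}\label{lem:V}
For every real type, $\pi(M_\pm)=V_\pm\oplus N$, where $V=V_+\oplus V_-$ is a code. For a nodal rational sextic, $V_\pm=H_1(Y_\mp;\Z_2)$.
\end{lemma}

\begin{proof}
The subspaces $\pi(M_\pm)$ are orthogonal complements of each other, and they lie between $N$ and $V\oplus N$. If $\pi t_+=\pi t_-$ with $t_\pm\in M_\pm$, then $u=\frac12(t_++t_-)\in M$, and $\pi t_+=\pi(u+\theta u)\in N$. This gives the first claim.

Lift a vector of $V_+$ to an integral combination $x$ of $e_0,\dots,e_n$. Choose $t\in M_+$ with $z=\frac12(x+t)\in L$. Then $x=z-\theta z$. So $p^*\mathcal O_Y(x)$ is isomorphic, as a smooth bundle, to $\mathcal L\otimes\theta^*\bar{\mathcal L}$, where $c_1(\mathcal L)=z$. The latter bundle has a real structure whose real part over $X_+$ is trivial. Since $X$ is simply connected, any two real structures on a smooth line bundle are isomorphic.

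It follows that the class in $H^1(\R Y;\Z_2)$ dual to $x$ pulls back to zero on $X_+$. The surface $X_+$ is connected, $Y_+=X_+/\tau$, and $\tau$ has fixed points on $X_+$. So $\pi_1(X_+)\to\pi_1(Y_+)$ is onto, and the class vanishes on $Y_+$. Thus $V_+\subset H_1(Y_-;\Z_2)$. Likewise $V_-\subset H_1(Y_+;\Z_2)$, and the dimensions force equality.
\end{proof}

Let $w_\pm$ be the characteristic vector of $V_\pm$. Orient $X_+$ by the area form $\re\Omega$. As $\tau$ reverses this orientation, the class $\kappa_+=[X_+]$ lies in $M_+$. Define $\kappa_-\in M_-$ in the same way, using $\operatorname{Im}\Omega$. We often write $\kappa$ for $\kappa_+$.

\begin{lemma}\label{lem:kappa}
The following statements hold for a real Coble sextic, even if $X_+$ is empty.
\begin{enumerate}
\item $\kappa\cdot t\equiv t^2\pmod2$ for all $t\in M_+$.
\item If $r_j\in M_+$ and $\pi r_j=\nu_j$, then $r_j^2+2\kappa\cdot r_j\equiv2\pmod8$ and $r_j\cdot r_k\equiv2\delta_{jk}\pmod4$.
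\item For a nodal rational sextic, $\pi\kappa_\pm=w_\pm+\sum_{j\in J}\nu_j$, where $J$ is the set of crossing pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Arnold's lemma \cite{Ar} states that $z\circ\theta z\equiv z\circ[X_+]\pmod 2$ for all $z\in L$. For $z=\frac12(x+t)$ it reads
\[
t\cdot\theta t-x\cdot\iota x\equiv2\kappa\cdot t\pmod4 .
\]
If $t\in M_+$, we can choose $x$ with $\iota x=x$. Since $x^2\equiv-t^2\pmod4$, we get (a).

Next take $x=e_i$ in the $j$-th pair, and $u\in M$ with $\pi u=e_i$. Then $u\cdot\theta u\equiv2\kappa\cdot u\pmod4$. For $r_j=u+\theta u$ this gives
\[
r_j^2+2\kappa\cdot r_j=2u^2+2u\cdot\theta u+4\kappa\cdot u\equiv2u^2\equiv2\pmod8 .
\]
Also $r_j\cdot r_k=2u\cdot r_k\equiv2\delta_{jk}\pmod 4$. Adding a vector of $2M_+$ to $r_j$ affects neither congruence, because of (a) and because $r_j\cdot M_+\subset2\Z$. This proves (b).

By (a) we have $\pi\kappa\in w_++N$. The union of $Y_+$ and one half of $\widetilde C$ is a $\Z_2$-cycle in $Y$, and its transfer to $X$ is $X_+$. So its class is $\pi\kappa$. It meets the exceptional curve of an imaginary node once if the node is crossing, and an even number of times otherwise. This proves (c).
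\end{proof}

\subsection{Possible eigenlattices}

Call a lattice with a vector $\kappa$ \emph{standard} if it is one of the following. Here $G_1^2=G_2^2=0$ and $G_1\cdot G_2=1$.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
kind & lattice & basis & $\kappa$\\
\midrule
plane & $\la1\ra\oplus\la-1\ra^a\oplus\la-2\ra^m$ & $H,E_i,R_j$ & $3H-\sum E_i-\sum R_j$\\
hyperboloid & $(\Z G_1+\Z G_2)\oplus\la-2\ra^m$ & $G_1,G_2,R_j$ & $2G_1+2G_2-\sum R_j$\\
ellipsoid & $\la2\ra\oplus\la-2\ra^{m-1}$ & $R_1,\dots,R_m$ & $2R_1-\sum_{j>1}R_j$\\
\bottomrule
\end{tabular}
\end{center}

The next proof uses Donaldson's change of complex structure \cite{Do}, as in the study of real Enriques surfaces in \cite{DIK}.

\begin{proposition}\label{prop:Z}
For a nodal rational sextic, $M_+$ is the lattice of conjugation-invariant divisor classes of a real rational surface $Z$. On this surface $\kappa=-K_Z$, the class $2\kappa$ is represented by an irreducible curve, and $\omega_+$ is positive on every curve. The pair $(M_+,\kappa)$ is standard, and $\pi R_j=\nu_j$ after renumbering.
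\end{proposition}

\begin{proof}
The Ricci-flat metric in the class $\ell$ is invariant under $\theta$ and $\tau$. Take the complex structure of its hyperk\"ahler family whose K\"ahler form is proportional to $\re\Omega$, with a positive factor. Then $\theta$ becomes a non-symplectic holomorphic involution with connected fixed curve $X_+$, and $\tau$ becomes antiholomorphic. Put $Z=X/\theta$, with the real structure induced by $\tau$. The first two sentences of the proposition follow from Theorem \ref{thm:nik} and the ramification formula.

The real part of $Z$ is the image of $\widetilde C\cup X_-$, so it is non-empty and connected. By Comessatti's theorem \cite{Co}, $Z$ is obtained from the plane, the ellipsoid, or a real Hirzebruch surface by blowing up real points and conjugate pairs. This gives the three standard pairs; a real blow-up of either quadric is of plane kind.

The vectors $R_j$ span the radical of $M_+/2M_+$, which $\pi$ identifies with $N$. So there are $m$ of them. Let $r$ be a sum of $k$ distinct vectors $R_i$ with $\pi r=\nu_j$. In all three cases $r^2+2\kappa\cdot r\equiv2k\pmod8$. By Lemma \ref{lem:kappa}(b), either $k=1$ or $k=m=5$. In the second case $r\cdot r'=r'^2$ for every sum $r'$ of distinct $R_i$. Taking $\pi r'=\nu_{j'}$ with $j'\ne j$ contradicts the same lemma.
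\end{proof}

\begin{definition}
A \emph{model} is a real type with vectors $\kappa_\pm\in M_\pm$ such that both pairs $(M_\pm,\kappa_\pm)$ are standard, $\pi R_j^\pm=\nu_j$, and $\pi\kappa_\pm=w_\pm+\sum_{j\in J}\nu_j$ for one and the same set $J$. Its invariants are the code from Lemma \ref{lem:V} and the number $\sigma=2|J|$. Isomorphisms of models are required to preserve $\kappa_\pm$.
\end{definition}

We have shown that every nodal rational sextic defines a model with the same invariants. In any model the table gives
\begin{equation}\label{eq:k2}
\kappa_\pm^2=10-c-\dim V_\pm=\dim V_\mp-1 .
\end{equation}

\begin{proposition}\label{prop:nec}
The invariants of a model form an admissible pair.
\end{proposition}

\begin{proof}
Modulo $4$ we have $\kappa^2\equiv q(w_+)+\sigma\equiv\beta(V_+)+\sigma$. Together with \eqref{eq:k2}, this gives \eqref{A1} modulo $4$. If $c=0$, then $M_+$ is unimodular of signature $2-\dim V_+$, which gives the congruence modulo $8$.

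Let $V_+$ be even, so that $w_+=0$. In the hyperboloid case $\dim V_+=2$ and $\pi\kappa=\sum_j\nu_j$, so $\sigma=c$. In the ellipsoid case $V_+=0$ and $\pi\kappa=\sum_{j>1}\nu_j$, so $\sigma=c-2$. This is \eqref{A2}.
\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Curves with given invariants}

\begin{proposition}\label{prop:exist}
Every admissible pair is realized by a model.
\end{proposition}

\begin{proof}
Let $J$ consist of the last $\sigma/2$ indices, and put $\nu=\sum_{j\notin J}\nu_j$. If $V_\pm$ is odd, take $M_\pm$ of plane kind with $a=\dim V_\pm-1$. If $V_\pm$ is even, \eqref{A2} leaves two cases. Either $\dim V_\pm=2$ and $\nu=0$, and we take the hyperboloid; or $V_\pm=0$ and $\nu=\nu_1$, and we take the ellipsoid. Since $\dim V$ is odd, at most one summand is even. Let $A_\pm\subset M_\pm$ be the unimodular orthogonal complement of the vectors $R_j^\pm$.

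First we define $\pi$ on $A_\pm$. We want an isometry of $A_\pm/2A_\pm$ onto a complement of $N$ in $V_\pm\oplus N$. In the plane case, the characteristic vector of this complement should be $w_\pm+\nu$. Together with $\pi R_j^\pm=\nu_j$, this gives the required value of $\pi\kappa_\pm$ in all cases.

If $m=0$, the isometry exists by \eqref{A1}. Let $m>0$. Adding a vector of $N$ changes the value of $q$ by $2$ if its weight in the basis $\nu_j$ is odd, and leaves it unchanged otherwise. In the hyperboloid case we use this to make $q$ vanish on a basis of $V_\pm$. In the plane case take an orthogonal basis $b_0,\dots,b_a$ of $V_\pm$, with $q=1$ on $k$ of its vectors. We need $\lambda_i\in N$ with $\sum\lambda_i=\nu$ such that $q(b_i+\lambda_i)$ takes the values $1,-1,\dots,-1$. These values prescribe the parity of the weight of each $\lambda_i$, and the parities add up to $k-1$. By \eqref{A1}, this is the parity of the weight $(c-\sigma)/2$ of $\nu$. So the $\lambda_i$ exist.

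Now put $u_j=\frac12(R_j^++R_j^-)$ and $B_j=\Z u_j+\Z R_j^+$. Each $B_j$ is unimodular. We have $u_j^2=-1$, except that $u_1^2=0$ when an ellipsoid is present. The lattice
\[
M=A_+\oplus A_-\oplus B_1\oplus\dots\oplus B_m
\]
has signature $(2,9)$ and carries an involution $\theta$ with eigenlattices $M_\pm$. It remains to define $y_j=\pi u_j$.

Let $F'\supset N$ be the orthogonal complement of $\pi(A_+\oplus A_-)$ in $F$. Choose $y_j\in F'$ with $y_j\cdot\nu_k=\delta_{jk}$, and add vectors of $N$ to make them pairwise orthogonal. The characteristic vector of $F$ is $w_++w_-+\sum\nu_j$. Hence that of $F'$ is $\sum\nu_j$, with $\nu_1$ omitted when an ellipsoid is present. Therefore $q(y_j)-u_j^2\in\{0,2\}$ modulo $4$.

If this difference is $2$, the Brown invariants of $\la y_j,\nu_j\ra$ and $B_j/2B_j$ differ by $4$. Since $\beta(F)=9$ and $\beta(M/2M)=-7$ agree modulo $8$, this happens for an even number of indices. We correct two such indices $j,k$ at once by replacing $y_j,y_k$ with $y_j+\nu_k,\ y_k+\nu_j$. Now $\pi$ preserves the quadratic forms. Finally, $\pi\theta u_j=y_j+\nu_j=\iota y_j$, so $\pi\theta=\iota\pi$.
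\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Necessity is Proposition \ref{prop:nec}. Given an admissible pair, take a model and a point of $\cD^\circ$. We obtain a real irreducible sextic with ten nodes. Put $\kappa'_\pm=[X_\pm]$. Statements (a) and (b) of Lemma \ref{lem:kappa} hold for $\kappa'_\pm$, and by inspection they hold for $\kappa_\pm$. So $\kappa_\pm-\kappa'_\pm$ has even product with $M_\pm$, and its product with each $R^\pm_j$ is divisible by $4$. Hence $\pi\kappa_\pm=\pi\kappa'_\pm$.

Suppose that $\R\widetilde C$ is empty. Then one of $X_\pm$ is empty, say $X_+$, and $\pi\kappa_+=0$. So $V_+$ is even and $\sigma=0$, and \eqref{A2} gives $\dim V_++c=2$. But $\dim V_++c$ is the rank of the $\theta$-invariant part of $L$, which is $10$ by the Lefschetz formula.

This contradiction shows that the curve has a real parametrization. By Lemmas \ref{lem:V} and \ref{lem:kappa}(c), it has the required invariants.
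\end{proof}

\subsection{Isomorphisms of models}

\begin{lemma}\label{lem:lift}
Let $(M_+,\kappa)$ be standard. Let $g$ be an automorphism of $M_+/2M_+$ that preserves $t^2\bmod4$ and fixes $\kappa$ and all $R_j$. Then $g$ lifts to an isometry of $M_+$ fixing $\kappa$.
\end{lemma}

\begin{proof}
We reduce $g$ to the identity by reflections $x\mapsto x+(x\cdot\rho)\rho$ with $\rho^2=-2$ and $\rho\cdot\kappa=0$. They fix the $R_j$ modulo $2$. In the ellipsoid case there is nothing to prove.

\emph{Plane.} We use induction on $a$. For $a=0$ the classes $\kappa$ and $R_j$ form a basis. For $a>0$ put $x=g(E_a)$. Then $x^2\equiv-1\pmod 4$, and $x$ is not characteristic. Write $x=x_0H+y$, where $x_0\in\{0,1\}$ and $y$ is a sum of distinct vectors $E_i$ and $R_j$. We decrease $s=-y^2$.

If $x_0=0$, then $s\equiv1\pmod4$. Unless $s=1$, the sum $y$ has a subsum $y'$ of square $-3$. The reflection in $H-y'$ lowers $s$ by $3$. If $x_0=1$, then $s\equiv2\pmod4$, and $y$ has a subsum $y'$ of square $-2$. Since $x$ is not characteristic, some $E_k$ does not occur in $y$. The reflection in $H-y'-E_k$ lowers $s$ by $1$.

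We arrive at $x=E_i$, and after a transposition at $x=E_a$. Now apply the induction hypothesis to $(E_a^\perp,\kappa+E_a)$.

\emph{Hyperboloid.} After a reflection in $G_1-G_2$ if necessary, $g(G_1)$ has odd product with $G_2$. The reflections in $G_2-R_j$ remove all $R_j$ from it. The result has square $0$ modulo $4$, so it is $G_1$. The reflections in $G_1-R_j$ fix $G_1$, and they take $g(G_2)$ to $G_2$ in the same way.
\end{proof}

\begin{proposition}\label{prop:unique}
Two models with the same invariants are isomorphic, possibly after exchanging the signs $+$ and $-$ in one of them.
\end{proposition}

\begin{proof}
After renumbering, the models have the same $V_\pm$, $\nu_j$ and $J$. They then have the same standard pairs. By Lemma \ref{lem:lift}, we may identify these pairs so that the two maps $\pi$ and $\pi'$ agree on $M_+\oplus M_-$. This identifies the lattices $M$ as well, because
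\[
2M=\{t_++t_-\ :\ t_\pm\in M_\pm,\ \pi t_+=\pi t_-\}.
\]
So $\pi'=g\pi$, where $g$ is an isometry of $(F,q)$ that fixes $N^\perp$ pointwise. Such a map has the form
\[
gx=x+\sum_{j,k}a_{jk}(x\cdot\nu_j)\nu_k,\qquad a_{jk}=a_{kj},\qquad\sum_{k\ne j}a_{jk}=0 .
\]
The off-diagonal entries define a graph with even valencies, which is a sum of triangles modulo $2$. Hence $g$ is a product of maps $x\mapsto x+(x\cdot y)y$ with $y=\nu_j$ or $y=\nu_j+\nu_k+\nu_l$.

A map of the first sort permutes the basis of $F$, which an isomorphism is allowed to do. One of the second sort is induced by the reflection in $2H-R_j-R_k-R_l$, taken in an eigenlattice of plane kind. This reflection commutes with $\theta$ and fixes $\kappa_\pm$.
\end{proof}

\subsection{Contracting the curls}

A \emph{curl vector} is a cuspidal vector $v\in M_\pm$ with $\kappa_\pm\cdot v=-1$.

\begin{lemma}\label{lem:curl}
A curl that bounds a disc of colour $+$ defines a curl vector $v\in M_+$ with $0<v\cdot\omega_+\le2\kappa\cdot\omega_+$.
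\end{lemma}

\begin{proof}
Let the curl be based at the $i$-th node, and let $Q\subset X$ be the smooth rational curve over this node. In $Y_+$ the disc becomes a bigon, with one side on $\R\widetilde C$ and the other on the exceptional circle. Its preimage is a disc $\Delta\subset X_+$ bounded by $Q\cap X_+$.

Close $\Delta$ by either half of $Q$ to obtain cycles $\delta'$ and $\delta''$, oriented on $\Delta$ as $X_+$ is. Then
\[
\delta'-\delta''=\pm e_i,\qquad \tau\delta'=-\delta'',\qquad\theta\delta'=\delta''.
\]
So $v=\delta'+\delta''$ lies in $M_+$, and $\pi v=e_i$.

Take a generic vector field $\xi$ on $X_+$ that is tangent to $\partial\Delta$ and nonzero there. Direct it so that $\sqrt{-1}\,\xi$ points into the half of $Q$ contained in $\delta''$. Extend $\sqrt{-1}\,\xi$ to a field on $X$ tangent to $Q$, and use it to shift $X_+$ and $\delta''$. Each shifted cycle meets $\delta'$ only at the zeros of $\xi$ in $\Delta$, with total index $-\chi(\Delta)=-1$. Thus
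\[
\kappa\cdot v=\kappa\circ\delta'=-1,\qquad \tfrac12(v^2+1)=\delta'\circ\delta''=-1 .
\]
Finally, $\Omega$ vanishes on $Q$, so the integral of $\re\Omega$ over $v$ is twice the area of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:wall}
Consider a component of $\cD$ containing the period of a nodal rational sextic. Every wall in it defined by a cuspidal vector of $M_+$ has the form $v^\perp$ for a curl vector $v$. Crossing it at a generic point is a cusp perestroika, with the curl on the side $v\cdot\omega_+>0$.
\end{lemma}

\begin{proof}
The class $\kappa$ is constant on the component. A generic point of the wall is orthogonal to just one pair $\pm v$ of cuspidal vectors, so it gives a curve with one real cusp. Perturbing the parametrization turns this cusp into a curl or into an elliptic node. The two perturbations have different numbers of hyperbolic nodes, so they lie on opposite sides of the wall.

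As the curl shrinks, the area of $\Delta$ tends to zero. Hence the vector given by Lemma \ref{lem:curl} is orthogonal to the limit period, and it equals $\pm v$.
\end{proof}

We contract the curls by moving the period in the direction of $\kappa$. Let $(\omega_+,\omega_-)$ be the period of a nodal rational sextic. After a small rigid isotopy, we may assume that it is \emph{generic}: neither $\omega_\pm$ is orthogonal to a nonzero vector of $M_\pm$. Put $\omega_\lambda=\omega_++\lambda\kappa$, where $\lambda\ge0$ runs over the values with $\kappa\cdot\omega_\lambda>0$. By \eqref{eq:k2}, this is the whole ray if $V_-\ne0$. If $V_-=0$, it is the interval $0\le\lambda<\kappa\cdot\omega_+$.

\begin{lemma}\label{lem:flow}
The path $(\omega_\lambda,\omega_-)$ stays in $\cD$. It crosses at most ten walls, and each crossing contracts a curl. After the last crossing there are no curls of colour $+$.
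\end{lemma}

\begin{proof}
We have $\omega_\lambda^2=\omega_+^2+\lambda\kappa\cdot(\omega_++\omega_\lambda)>0$. Since $\omega_-$ is generic, only vectors of $M_+$ can be orthogonal to both $\omega_\lambda$ and $\omega_-$. Let $Z$ be the surface of Proposition \ref{prop:Z} for the initial curve. Since $2\kappa$ is the class of an irreducible curve and $\kappa\cdot\omega_\lambda>0$, the class $\omega_\lambda$ is positive on every curve in $Z$.

Let $t\in M_+$ be forbidden. If $\kappa\cdot t=0$, then $t\cdot\omega_\lambda$ is a nonzero constant. Otherwise we may assume that $\kappa\cdot t<0$. By Lemma \ref{lem:kappa}(a),
\[
\chi(\mathcal O_Z(-t))=1+\tfrac12(t^2-\kappa\cdot t)\ge1 .
\]
By Serre duality, $-t$ or $t-\kappa$ is effective, the latter possibly being zero. So $t\cdot\omega_\lambda<0$ or $t\cdot\omega_\lambda\ge\kappa\cdot\omega_\lambda>0$. Thus the path stays in $\cD$.

For a curl vector $v$ we have $v\cdot\omega_\lambda=v\cdot\omega_+-\lambda$. By genericity, the walls are met one at a time. By Lemma \ref{lem:wall}, each crossing contracts a curl and so removes a hyperbolic node.

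A curl of colour $+$ remaining after the last crossing would give a fixed curl vector $v$ with
\[
0<v\cdot\omega_+-\lambda\le2\kappa\cdot\omega_\lambda
\]
for all later $\lambda$. This is impossible on a ray. On the bounded interval it forces $(v-\kappa)\cdot\omega_+=0$, contrary to genericity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The model is constant along a path of real Coble sextics, so the invariants are preserved. Conversely, suppose that two curves have the same invariants. By Proposition \ref{prop:unique} and Lemma \ref{lem:trans}, we may place their periods in one component of $\cD$. Join them by a generic path and apply Lemma \ref{lem:wall}.
\end{proof}

\subsection{Rigid isotopy classes}\label{sec:cells}

Fix an admissible pair with non-trivial code, and choose the signs so that $\dim V_+$ is even. Take the model constructed in Proposition \ref{prop:exist}, and let $\Gamma$ be its automorphism group. Let $\cK_\pm\subset M_\pm\otimes\R$ be the convex cone given by
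\[
\omega^2>0,\qquad\kappa_\pm\cdot\omega>0,\qquad t\cdot\omega>0\ \text{ for all forbidden $t\in M_\pm$ with $\kappa_\pm\cdot t>0$}.
\]
The hyperplanes orthogonal to the curl vectors cut $\cK=\cK_+\times\cK_-$ into convex \emph{cells}. The following statement is Theorem \ref{main}(d).

\begin{proposition}\label{prop:cells}
Rigid isotopy classes of nodal rational sextics with these invariants correspond bijectively to $\Gamma$-orbits of cells. The curl-free curves are those of the cell on which all curl vectors are negative.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:unique}, each such curve has a period in our model, well defined up to $\Gamma$ and scaling. This period lies in $\cK$. Indeed, for a forbidden $t\in M_+$ with $\kappa\cdot t>0$, the product $t\cdot\omega_\lambda$ is positive for large $\lambda$, and it never vanishes by Lemma \ref{lem:flow}. The same applies to $M_-$.

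The forbidden vectors of $M_\pm$ whose mirrors meet $\cK$ are orthogonal to $\kappa_\pm$. So their reflections lie in $\Gamma$, and they permute the components of $\cD\cap\cK$ transitively. Hence every point of $\cD^\circ\cap\cK$ is the period of a nodal rational sextic with $[X_\pm]=\kappa_\pm$.

Such a reflection preserves every cell that its mirror meets. By Lemma \ref{lem:wall} there are no other walls inside a cell. So all components of $\cD^\circ$ in one cell are $\Gamma$-equivalent, and the bijection follows from the dictionary of Section \ref{sec:periods}.

If a curve has a curl, then some curl vector is positive on its period, by Lemma \ref{lem:curl}. Conversely, if a curl vector is positive, then the ray of Lemma \ref{lem:flow} for the corresponding sign meets a wall. Up to the first such wall the curves are rigidly isotopic, and they have a curl.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
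Let the code be non-trivial. Apply Lemma \ref{lem:flow} first to $\omega_+$ and then to $\omega_-$. Afterwards all curl vectors are negative, since a positive one would cause another crossing. The claim follows from Proposition \ref{prop:cells}.

Now let $V_-=0$. Then $M_-$ contains no cuspidal vectors, so there are no curls of colour $-$. One application of Lemma \ref{lem:flow} removes all curls. In this case $Y_+$ is a disc. So the regions of colour $+$ are discs without elliptic nodes, joined at the hyperbolic nodes in the pattern of a tree. If this tree has an edge, then a leaf is bounded by a curl. A curl-free curve is therefore an oval with $n$ elliptic nodes outside it. Its complex scheme is unique, because the exterior of the oval is non-orientable.
\end{proof}

\begin{remark}
If both summands have dimension at least $2$, then $\kappa_\pm^2>0$ by \eqref{eq:k2}. In this case the group $\Gamma$ and the set of curl vectors are finite. If no $e_i$ with $i\ge1$ lies in $V_+\cup V_-$, there are no curl vectors at all, and the invariants determine the rigid isotopy class.
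\end{remark}

\section{Counting the admissible pairs}\label{sec:enum}

A complex scheme determines the invariants, so Theorem \ref{main} gives the bijection in Corollary \ref{cor:count}. For $c\le2$, condition \eqref{A1} determines $\sigma$ from the code. What remains is a finite count, on which Theorem \ref{main} does not depend. We describe the method and record the intermediate numbers.

Let $U$ be the smaller summand of a code, of dimension $r\le5$. Let $u_i\in U$ be the projection of $e_i$. Writing $[\,\cdot\,]$ for the representative in $\{0,1\}$, we have
\begin{equation}\label{eq:columns}
q(x)\equiv\sum_{i=1}^n[x\cdot u_i]-[x\cdot u_0]\pmod4\qquad\text{for all }x\in U .
\end{equation}
Conversely, a solution of \eqref{eq:columns} gives an isometric embedding $x\mapsto\sum(x\cdot u_i)e_i$. So the codes with given $(U,q)$ are the orbits of $O(U,q)$ on the solutions, with $u_1,\dots,u_n$ unordered. The other summand is even if and only if $u_i\cdot u_i=1$ for all $i$. We count the orbits by Burnside's lemma.

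To list the solutions, write the multiset $\{u_0,\dots,u_n\}$ as $S+2D$, where $S$ is a set. The bilinear form and the parity of $n$ prescribe the sum over $S$ of every polynomial of degree at most $2$. So $S$ runs through a coset of the Reed--Muller code $RM(r-3,r)$. Once $S$ is chosen, \eqref{eq:columns} says only that $u_0+\sum D$ equals a certain vector $y_S$.

For example, let $n=10$, and let $q$ take the values $1,-1,-1$ on an orthogonal basis $b_0,b_1,b_2$. Then $S$ is this basis, with $y_S=b_1+b_2$, or its complement in $U$, with $y_S=b_0$. There are $15$ multisets of size three with any given sum. There are $40$ of size four, and $4$ of size two, with a given nonzero sum. Separating the cases $u_0\in S$ and $u_0\notin S$, we find $(3\cdot40+5\cdot15)+(5\cdot15+3\cdot4)=282$ solutions. The solutions fixed by an isometry are counted in the same way, using invariant $u_0$, $S$ and $D$.

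\subsection{Only real nodes ($c=0$)}

Conditions \eqref{A1} and \eqref{A2} leave six spaces $U$. We denote an odd space by the values of $q$ on an orthogonal basis. The groups act by permuting basis vectors, except that for $r=4$ the factor $S_2$ is generated by $x\mapsto x+(x\cdot w)w$. The table gives the numbers of fixed solutions by cycle type.
\begin{center}
\small
\begin{tabular}{@{}llrrrrrrrr@{}}
\toprule
$U$ & group & $1$ & $2$ & $2^2$ & $3$ & $3\cdot2$ & $4$ & $5$ & orbits\\
\midrule
$(1)$ & $1$ & 6 &&&&&&& 6\\
$(1,-1)$ & $1$ & 32 &&&&&&& 32\\
even, $r=2$, $\beta=0$ & $S_2$ & 32 & 8 &&&&&& 20\\
$(1,-1,-1)$ & $S_2$ & 282 & 56 &&&&&& 169\\
$(1,-1,-1,-1)$ & $S_3\times S_2$ & 2967 & 453 & 75 & 63 & 9 &&& 429\\
$(1,1,1,1,1)$ & $S_5$ & 32355 & 4005 & 603 & 447 & 69 & 65 & 10 & 783\\
\quad with $U^\perp$ even & $S_5$ & 2967 & 453 & 75 & 63 & 9 & 11 & 2 & 87\\
\bottomrule
\end{tabular}
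\end{center}
By \eqref{A2} we must discard the codes with $U^\perp$ even. For these $\beta(U)\equiv1\pmod4$, so $r=1$ or $r=5$. There is one with $r=1$, and there are $87$ with $r=5$. This gives the first row of Table \ref{tab:count}.

\subsection{Imaginary nodes ($c>0$)}

The trivial code contributes one pair for each $c>0$. For the other codes we first prescribe only the bilinear form of $U$, that is, we drop the condition involving $y_S$. For $r=1$ there are $n+1$ codes, and one of them has $U^\perp$ even. For $r=2,3$ the numbers of fixed solutions, for cycle types $1,2,3$, and the numbers of orbits are as follows.
\begin{center}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
$U$ & group & $c=2$ & $c=4$ & $c=6$\\
\midrule
$r=2$, odd & $S_2$ & $70,10\to40$ & $34,6\to20$ & $13,3\to8$\\
$r=2$, even & $S_3$ & $70,10,1\to17$ & $34,6,1\to9$ & $13,3,1\to4$\\
$r=3$ & $S_3$ & $744,104,12\to180$ & $191,37,8\to53$ & \\
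\bottomrule
\end{tabular}
\end{center}
For $c=2$ and odd $U$ with $r=4$, the group is $S_4\times S_2$. The cycle types $1,2,2^2,2^3,3,3\cdot2,4,4\cdot2$ fix $6436$, $824$, $84$, $40$, $100$, $8$, $12$ and $8$ solutions, which gives $293$ orbits.

Even summands of dimension greater than $2$ are excluded. If $r=3$ and $U^\perp$ is even, then $U$ is the orthogonal sum of $\la e_0+\dots+e_n\ra$ and an even plane. So from the row $r=3$ we discard $17$ codes for $c=2$ and $9$ codes for $c=4$.

A code with an even summand of dimension $2$ allows one value of $\sigma$. A code with two odd summands allows one value if $c=2$, and two values if $c=6$. If $c=4$, it allows two values when $\beta(U)+r\equiv2\pmod4$, and one otherwise. The spaces that allow two values are $(1)$, $(1,-1)$, $(1,1,1)$ and $(1,-1,-1)$. They give
\[
3,\qquad 9,\qquad\tfrac16(22+3\cdot8+2\cdot4)=9,\qquad\tfrac12(22+8)=15
\]
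such codes, respectively. Finally, for $c=8$ the lines spanned by $e_0$, $e_1$ and $e_0+e_1+e_2$ allow two, three and one values of $\sigma$. Adding up gives the remaining rows of Table \ref{tab:count} and completes the proof of Corollary \ref{cor:count}.

\end{document}
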